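\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\OO{\mathbb{O}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}}
\def\be{\mathbf{e}}
\def\triv{\mathrm{triv}}
\def\sgn{\mathrm{sgn}}
\newcommand{\ket}[1]{\vert #1\rangle}

\title{The Steinberg-Lusztig tensor product theorem\\ for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

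\begin{abstract}
\noindent
We prove a Steinberg-Lusztig tensor product theorem for the abstract Fock space of an affine Weyl group with an arbitrary weight function. The parameters may be unequal and of either sign, and all three parameters of affine type C are allowed. The box of restricted weights moves with the parameters, and we show that our box is exactly the set of weights at which the product formula holds. The theorem of Lanini and Ram and the graded form of Donkin's formula for tilting modules are the two equal parameter cases. The proof combines straightening at a special vertex with an inner product computation.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The abstract Fock space $\cF_\ell$ of Lanini, Ram and Sobaje \cite{LRS} models the graded characters of a quantum group at a root of unity. Extending the type A theorem of Leclerc and Thibon \cite{LT}, Lanini and Ram \cite{LR} proved that its Kazhdan-Lusztig (KL) basis satisfies
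$$C_{\lambda_0+\ell\lambda_1}=s_{\lambda_1}\cdot C_{\lambda_0},\qquad\hbox{for $\lambda_0$ restricted and $\lambda_1$ dominant,}$$
where $s_{\lambda_1}$ is a Weyl character. They asked for a version with unequal parameters. This paper answers the question for every choice of parameters.

In Section 1 we define a Fock space $\cF$ for any weight function $L$ with values in a totally ordered abelian group, and we state the product theorem (Theorem \ref{main}). The restricted weights are replaced by an explicit half-open box $\Pi$ that depends on $L$. In affine type C the characters depend on $L$ as well. Theorem \ref{converse} is the converse: at a weight outside $\Pi$ no family of symmetric functions with integer coefficients gives a product formula. So the literal extension of \cite{LR} is false for many parameters, and Theorem \ref{main} is what replaces it.

The closest earlier results concern the lowest two-sided cell. Xi \cite{Xi} factored its KL basis for equal parameters (see also Blasiak \cite{Bl}), and Xie \cite{Xie} extended the factorization to positive weight functions (see also Guilhot \cite{Gu}). Knop \cite{Kn} treated the spherical Hecke algebra when the finite parameters are positive and dominate the affine one. If $L$ has constant sign then the KL basis of $\cF$ comes from that of the Hecke algebra, and Theorem \ref{main} can be extracted from \cite{Xie}. For $L\equiv-1$ it is the graded form of Donkin's formula \cite{Do}, see \cite{So} and \cite{BP}. What is new, as far as we know, is the case of mixed signs, together with the converse. Mixed signs are not a formal consequence of the theory of cells, because the character from which $\cF$ is induced need not be afforded by a cell. This already happens in type $B_2$ with parameters $1$ and $-1$. Characters of this kind are the ones attached to Bessel models in \cite{BBF}. The argument of \cite{LR} does not apply either, since the straightening relations now introduce negative powers of the variable.

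In Section 2 we realize $\cF$ through the affine Hecke algebra, as \cite{LRS} does for equal parameters. In Section 3 we prove the product theorem, in a form that allows any finite parabolic subgroup in place of the finite Weyl group (Theorem \ref{facet}). The straightening argument of \cite{LT}, \cite{LR} and \cite{Kn} is first adapted to a special vertex, where it works for all signs. The result is then carried to $\cF$ by multiplying by one fixed element, as in \cite{Xi} and \cite[\S5]{So}. The degree estimates of \cite{Xi} and \cite{Xie} are replaced by a computation of norms, which lets us use Lusztig's principle \cite[\S14.2]{Lu93} that a bar invariant vector of norm almost $1$ is a KL basis element up to sign.

In Section 4 we prove the converse, treat vanishing parameters and recover the Casselman-Shalika formula.

\section{A product theorem in abstract Fock space $\cF$}

Let $R$ be a reduced root system spanning a real vector space $E$. Let $\alpha_1,\dots,\alpha_n$ be the simple roots, $\omega_1,\dots,\omega_n$ the fundamental weights, $\rho$ their sum and $P$ the weight lattice. Let $W_0$ be the Weyl group, with simple reflections $s_i$ and longest element $w_0$. Put
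$$x_i=\langle x,\alpha_i^\vee\rangle\quad\hbox{for $x\in E$,}\qquad E^+=\{x\in E\ |\ \hbox{$x_i>0$ for all $i$}\},$$
and write $y\le x$ if $x-y\in\sum_i\RR_{\ge0}\alpha_i$. A \emph{hyperplane} will always mean one of
$$\fh_{\alpha,k}=\{x\in E\ |\ \langle x,\alpha^\vee\rangle=k\},\qquad \alpha\in R,\ k\in\ZZ.$$
The reflections in these generate the affine Weyl group $W=W_0\ltimes\ZZ R$.

A \emph{weight function} is a $W$-invariant function $L$ from the hyperplanes to a totally ordered abelian group $\Gamma$. It is determined by the \emph{parameters}
$$a_i=L(\fh_{\alpha_i,k})\ \hbox{for $k$ even}\qquad\hbox{and}\qquad b_i=L(\fh_{\alpha_i,k})\ \hbox{for $k$ odd.}$$
One has $a_i=b_i$ unless $\alpha_i$ is the short simple root of a component of type $B_r$, $r\ge1$. This exception is the case of affine type $C$.

Let $\KK=\ZZ[\Gamma]$, with basis $\{v^\gamma\}$, and let $\KK^+$ be the $\ZZ$-span of the $v^\gamma$ with $\gamma>0$. Put
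$$v_{i,k}=v^{L(\fh_{\alpha_i,k})},\qquad \xi_{i,k}=v_{i,k}-v_{i,k}^{-1}\quad\hbox{for $k\in\ZZ$,}\qquad v_{i,r}=1\quad\hbox{for $r\notin\ZZ$.}$$
The \emph{abstract Fock space} $\cF$ is the $\KK$-module with generators $\ket x$, $x\in E$, and relations
\begin{equation}\label{straight}
\begin{array}{ll}
\ket x=0, &\hbox{if $x_i=0$,}\\[4pt]
\displaystyle \ket{s_ix}=-v_{i,0}\Big(v_{i,x_i}^{-1}\ket x-\sum_{0<k<x_i}\xi_{i,k}\ket{s_ix+k\alpha_i}\Big),\quad &\hbox{if $x_i>0$,}
\end{array}
\end{equation}
where $k$ runs over integers. The \emph{bar involution} is given by
\begin{equation}\label{bar}
\overline{v^\gamma}=v^{-\gamma}\qquad\hbox{and}\qquad \overline{\ket x}=\det(w_0)\,v^{L(x)-L(0)}\ket{w_0x},\qquad\hbox{where }L(x)=\sum_{\fh\ni x}L(\fh).
\end{equation}

\begin{remark}
For $L\equiv1$ and $v=t^{1/2}$, the space $\cF_\ell$ of \cite{LRS} is the summand of $\cF$ spanned by the $\ket{(\lambda+\rho)/\ell}$, $\lambda\in P$. Indeed, if $x_i\in\ZZ$ then the sum in \eqref{straight} cancels in pairs, by induction on $x_i$. If $x_i\notin\ZZ$, let $r(x)$ be the left side of \eqref{straight} minus the right side, let $x'$ be the mirror image of $x$ in $\fh_{\alpha_i,\lfloor x_i\rfloor}$, and put $c(x)=\ket{s_ix}+v\ket{s_ix'}+\ket{x'}+v\ket x$. The relations of \cite{LRS} are $r(x)=0$ for $0<x_i<1$ and $c(x)=0$ for $x_i>1$. They are equivalent to ours because $c(x)=r(x)+vr(x')$ for $1<x_i<2$ and $c(x)-vc(x')=r(x)-r(x'')$ for $x_i>2$.
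\end{remark}

\subsection{Symmetric functions acting on $\cF$}

Put $m_i=1$ if $a_i=b_i$ and $m_i=2$ otherwise. The translations that preserve $L$ form the lattice
$$\Lambda=\sum_i\ZZ\, m_i\omega_i\supseteq\ZZ R,\qquad\hbox{with dominant part}\quad\Lambda^+=\sum_i\ZZ_{\ge0}\,m_i\omega_i.$$
Let $\ZZ[X]\subseteq\KK[X]$ be the group rings of $\Lambda$, with basis $\{X^\mu\}$. For $f=\sum f_\mu X^\mu$ put $f^*=\sum f_\mu X^{-\mu}$. The following is proved in Section 2.

\begin{prop}\label{basic}
\begin{enumerate}
\item[(a)] The $\ket x$ with $x\in E^+$ form a basis of $\cF$. Each $\ket y$ is a combination of the $\ket x$ with $x\in E^+\cap Wy$ and $x\le y^+$, where $y^+$ is the dominant element of $W_0y$.
\item[(b)] Formula \eqref{bar} defines an involution of $\cF$. For $x\in E^+$ there is a unique $C_x\in\cF$ with
$$\overline{C_x}=C_x\qquad\hbox{and}\qquad C_x\in\ket x+\sum_{y\in E^+}\KK^+\ket y.$$
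Only $y<x$ occur in the sum. The $C_x$ form the \emph{KL basis} of $\cF$.
\item[(c)] The ring $\KK[X]^{W_0}$ acts on $\cF$ by $f\cdot\ket x=\sum_\mu f_\mu\ket{x+\mu}$. If $f\in\ZZ[X]^{W_0}$ then $f$ commutes with the bar involution, and $f^*$ is its adjoint for the form in which the basis in (a) is orthonormal.
\end{enumerate}
\end{prop}

For a subset $K\subseteq\{i\ |\ a_i=-b_i\ne0\}$, let $\delta_K$ be the character of $W_0$ with $\delta_K(s_i)=1$ for $i\in K$ and $\delta_K(s_i)=-1$ for $i\notin K$. For $\mu\in\Lambda^+$ define
\begin{equation}\label{weyl}
s^K_\mu=\frac{\sum_{w\in W_0}\delta_K(w)X^{w(\mu+\rho_K)}}{\sum_{w\in W_0}\delta_K(w)X^{w\rho_K}},\qquad\hbox{where}\quad\rho_K=\sum_{i\in K}\omega_i+\sum_{i\notin K}m_i\omega_i.
\end{equation}
If $K$ is empty this is the Weyl character $s_\mu$ of the root system with simple roots $m_i\alpha_i$. Thus a component $B_r$ with $a_i\ne b_i$ contributes characters of $Sp_{2r}$. If instead $i\in K$, that component contributes $\pm$ the character of $SO_{2r+1}$ evaluated at $(-X_1,\dots,-X_r)$. In all cases $s^K_\mu$ has \emph{highest term} $X^\mu$, that is, $s_\mu^K\in X^\mu+\sum_{\nu<\mu}\ZZ X^\nu$. Hence, for fixed $K$, the $s_\mu^K$ are a basis of $\ZZ[X]^{W_0}$.

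\subsection{The product theorem and its converse}

Assume that
\begin{equation}\label{nonzero}
(a_i,b_i)\ne(0,0)\qquad\hbox{for all $i$.}
\end{equation}
The remaining weight functions are reduced to this case in Proposition \ref{zero}. Define intervals $I_i$ by the following table, whose rows cover every pair $(a_i,b_i)\neq(0,0)$ exactly once.
$$\begin{array}{l|c}
\hbox{parameters} & I_i\\ \hline
a_i=b_i>0 & (0,1]\\
a_i=b_i<0 & [1,2)\\
a_i\ge|b_i|,\ a_i\ne b_i & (0,2]\\
b_i\ge|a_i|,\ a_i\ne b_i & (1,3]\\
-b_i>|a_i| & [1,3)\\
-a_i>|b_i| & [2,4)
\end{array}$$
Let $k_i$ be the left endpoint of $I_i$, and put
$$\Pi=\{x\in E\ |\ \hbox{$x_i\in I_i$ for all $i$}\}\qquad\hbox{and}\qquad K(x)=\{i\ |\ \hbox{$a_i=-b_i$ and $k_i<x_i<k_i+1$}\}.$$
The set $K(x)$ is empty except on the line $a_i=-b_i$ in affine type $C$.

\begin{thm}\label{main}
Assume \eqref{nonzero}. For $x\in\Pi$ and $\mu\in\Lambda^+$,
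$$C_{x+\mu}=s_\mu^{K(x)}\cdot C_x.$$
\end{thm}

This computes $C_x$ on the cone $\cS=\Pi+\Lambda^+$ from its values on $\Pi$. The cone is all of $E^+$ exactly when $a_i\ge|b_i|$ for all $i$. Neither the box nor the cone can be enlarged.

\begin{thm}\label{converse}
Assume \eqref{nonzero} and let $x\in E^+$.
\begin{enumerate}
\item[(a)] Suppose that $x\notin\cS$, $\mu\in\Lambda^+$ and $x+\mu\in\cS$. If $f\in\ZZ[X]^{W_0}$ has highest term $X^\mu$, then some coefficient of $f\cdot C_x$ in the basis $\{\ket y\ |\ y\in E^+\}$ contains a negative power of $v$.
\item[(b)] Suppose that for each $\mu\in\Lambda^+$ there is $f_{(\mu)}\in\ZZ[X]^{W_0}$ with $C_{x+\mu}=f_{(\mu)}\cdot C_x$. Then $x\in\Pi$ and $f_{(\mu)}=s_\mu^{K(x)}$.
\end{enumerate}
\end{thm}

In the labelling of \cite{LR}, the first two rows of the table give the following.

\begin{cor}
Suppose that $a_i=b_i\ne0$ for all $i$. Fix $\ell\in\ZZ_{>0}$, write $C[\lambda]=C_{(\lambda+\rho)/\ell}$ and put $\kappa=(\ell-1)\sum_{a_i<0}\omega_i$. If $\lambda_0,\lambda_1\in P$ are dominant and $\langle\lambda_0,\alpha_i^\vee\rangle<\ell$ for all $i$, then
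$$C[\kappa+\lambda_0+\ell\lambda_1]=s_{\lambda_1}\cdot C[\kappa+\lambda_0].$$
\end{cor}

For $L\equiv1$ this is the theorem of \cite{LR}, where the action is twisted by $-w_0$. For $L\equiv-1$ the shift $\kappa$ is the Steinberg weight $(\ell-1)\rho$ of Donkin's formula.

\begin{example}
Let $R=B_2$ with $\alpha_1$ long, $a_1=b_1>0$ and $a_2=b_2<0$. Put $t_1=v^{a_1}$ and $t_2=v^{-a_2}$, and label the point $\frac12(j\omega_1+k\omega_2)$ by $j,k$. The point $1,3$ lies in $\Pi$, and
\begin{align*}
C_{1,3}&=\ket{1,3}+t_2\ket{2,1}+t_1t_2^2\ket{1,1},\\
s_{\omega_2}\cdot C_{1,3}&=\ket{1,5}+t_2\ket{2,3}+t_1(t_2^2-1)\ket{1,3}-t_1t_2\ket{2,1}-t_1^2t_2^2\ket{1,1}=C_{1,5}.
\end{align*}
The point $1,1$ is restricted in the usual sense but is not in $\cS$. Here $C_{1,1}=\ket{1,1}$ and $s_{\omega_2}\cdot C_{1,1}=\ket{1,3}-t_2^{-1}\ket{2,1}-t_1\ket{1,1}$.
\end{example}

\section{Fock space from the affine Hecke algebra}

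\subsection{The algebra $H$}

Let $A$ be the alcove in $E^+$ with $0$ in its closure $\bar A$, and let $S$ be the set of reflections in its walls. For $s\in S$ let $\fh_s$ be the corresponding wall and $v_s=v^{L(\fh_s)}$. Let $\tilde W=W_0\ltimes\Lambda=W\rtimes\Omega$, where $\Omega$ is the stabilizer of $A$. Write $l(w)$ for the length of $w$, $\dot w$ for its linear part, and $t_\mu$ for translation by $\mu$.

The \emph{affine Hecke algebra} $H$ has $\KK$-basis $\{T_w\ |\ w\in\tilde W\}$, with
$$T_wT_{w'}=T_{ww'}\ \hbox{ if $l(ww')=l(w)+l(w')$,}\qquad (T_s-v_s)(T_s+v_s^{-1})=0\ \hbox{ for $s\in S$.}$$
Let $H'$ be the span of the $T_w$ with $w\in W$, and put $T_i=T_{s_i}$. The bar involution $\overline{T_w}=T_{w^{-1}}^{-1}$ commutes with the $\KK$-linear antiautomorphism $T_w^\dagger=T_{w^{-1}}$. The bilinear form in which the $T_w$ are orthonormal satisfies
\begin{equation}\label{Hform}
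(h_1h_2,h_3)=(h_2,h_1^\dagger h_3)=(h_1,h_3h_2^\dagger).
\end{equation}

A Weyl chamber $D$ orients every hyperplane. For $w=r_1\cdots r_k\omega$ with $r_j\in S$ and $\omega\in\Omega$, put $X_D^w=T_{r_1}^{\pm1}\cdots T_{r_k}^{\pm1}T_\omega$. The $j$th exponent is $+1$ exactly when the step from $r_1\cdots r_{j-1}A$ to $r_1\cdots r_jA$ goes towards $D$. This element does not depend on the expression for $w$ (see \cite{Go}, \cite{Ra}). Concatenating and reversing walks gives
\begin{equation}\label{walks}
X_D^{ww'}=X_D^w\,X^{w'}_{\dot w^{-1}D},\qquad\overline{X^w_D}=X^w_{-D},\qquad (X_D^w)^\dagger=X^{w^{-1}}_{-\dot w^{-1}D}.
\end{equation}
Put $X^w=X^w_{E^+}$ and $X^\mu=X^{t_\mu}$. This embeds $\KK[X]$ in $H$. By the theorem of Bernstein and Lusztig \cite[\S3]{Lu89} (see also \cite[\S3]{Kn}), $\KK[X]^{W_0}$ is central in $H$ and
\begin{equation}\label{bernstein}
T_iX^\mu-X^{s_i\mu}T_i=(\xi_{i,0}+\xi_{i,1}X^{-\alpha_i})\frac{X^\mu-X^{s_i\mu}}{1-X^{-2\alpha_i}}.
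\end{equation}

\begin{lemma}\label{centre}
For $f=\sum f_\mu X^\mu\in\ZZ[X]^{W_0}$ the element $\sum f_\mu X_D^{t_\mu}$ does not depend on $D$. Moreover $\bar f=f$ and $f^\dagger=f^*$.
\end{lemma}
\begin{proof}
If $D=uE^+$ with $u\in W_0$ then $X_D^{t_{u\mu}}=X^u_DX^\mu(X^u_D)^{-1}$ by \eqref{walks}. Since $f$ is central, the first claim follows. The other two then follow from \eqref{walks}.
\end{proof}

\subsection{Modules indexed by the points of $E$}

A \emph{colouring} is a $\tilde W$-invariant choice $\theta(\fh)\in\{v^{L(\fh)},-v^{-L(\fh)}\}$ for each hyperplane. We use three:
$$\triv(\fh)=v^{L(\fh)},\qquad\sgn(\fh)=-v^{-L(\fh)},\qquad\eta(\fh)=\begin{cases}\sgn(\fh),&\hbox{if $L(\fh)>0$,}\\ \triv(\fh),&\hbox{if $L(\fh)\le0$.}\end{cases}$$
Put $\theta_{i,k}=\theta(\fh_{\alpha_i,k})$ for $k\in\ZZ$ and $\theta_{i,r}=1$ for $r\notin\ZZ$.

For $p\in\bar A$ let $W_p\subseteq W$ be its stabilizer, $w_p$ the longest element of $W_p$ and $H_p$ the Hecke algebra of $W_p$. Let $E_p$ be the open chamber for $W_p$ that contains $A$, so that $E_0=E^+$. A colouring gives a character $T_z\mapsto\theta(z)$ of $H_p$ with $\theta(s)=\theta(\fh_s)$. The element
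$$e_p^\theta=\theta(w_p)^{-1}\sum_{z\in W_p}\theta(z)T_z$$
satisfies $T_ze_p^\theta=e_p^\theta T_z=\theta(z)e_p^\theta$ and is fixed by bar and by $\dagger$. Put $\varepsilon_p=e_p^{\sgn}$ and $N_p=(\varepsilon_p,\varepsilon_p)$.

Define
$$V^\theta=\bigoplus_{\nu\in\bar A}H'\otimes_{H_\nu}\KK1_\nu,\qquad\hbox{where $T_z1_\nu=\theta(z)1_\nu$ and $\overline{1_\nu}=1_\nu$,}$$
and put $V=V^{\triv}$. It has a basis $[T_x]=T_w\otimes1_\nu$, $x\in E$, where $w\in W$ is the shortest element with $x=w\nu$ and $\nu\in\bar A$. Put $l(x)=l(w)$. This is the number of hyperplanes that strictly separate $x$ from $A$. The rule $T_\omega[T_x]=[T_{\omega x}]$ makes $V^\theta$ an $H$-module. As in \cite{De},
\begin{equation}\label{action}
T_s[T_x]=\begin{cases}
[T_{sx}],&\hbox{if $x$ is strictly on the same side of $\fh_s$ as $A$,}\\
\theta(s)[T_x],&\hbox{if $x\in\fh_s$,}\\
[T_{sx}]+(v_s-v_s^{-1})[T_x],&\hbox{otherwise,}
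\end{cases}
\end{equation}
and $\overline{[T_x]}$ is $[T_x]$ plus shorter terms in the same $W$-orbit. By \eqref{action}, the form in which the $[T_x]$ are orthonormal satisfies $(hf,f')=(f,h^\dagger f')$.

For $x\in E$ let $w\in W$ be such that $x-\epsilon\rho\in wA$ for small $\epsilon>0$. Put $\nu=w^{-1}x$ and $[X_x]=X^w\otimes1_\nu$. Then $X^\mu[X_x]=[X_{x+\mu}]$ for $\mu\in\Lambda$. A minimal gallery from $wA$ to another alcove $w'A$ at $x$ crosses hyperplanes only towards $E^+$, so
\begin{equation}\label{above}
X^{w'}\otimes1_\nu=\Big(\prod\theta(\fh)\Big)[X_x],\qquad\hbox{with the product over the $\fh\ni x$ that $w'A$ lies above.}
\end{equation}
Since $X^{w'}=T_{w'}$ when $w'A\subseteq E^+$, and $\overline{X^w}=T_{w_0}X^{w_0w}$ by \eqref{walks}, this gives
\begin{equation}\label{TX}
[T_x]=\Big(\prod_{\fh\ni0,x}\theta(\fh)\Big)[X_x]\ \hbox{ for $x$ dominant,}\qquad
\overline{[X_x]}=\Big(\prod_{\fh\ni x}\theta(\fh)\Big)T_{w_0}[X_{w_0x}]\ \hbox{ for all $x$.}
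\end{equation}

The next formula is a version of the operators of \cite{SSV}.

\begin{lemma}\label{left}
If $x_i=0$ then $T_i[X_x]=\theta_{i,0}[X_x]$. If $x_i>0$ then
$$T_i[X_{s_ix}]=\theta_{i,x_i}^{-1}[X_x]-\sum_{0<k<x_i}\xi_{i,k}[X_{s_ix+k\alpha_i}].$$
\end{lemma}
\begin{proof}
The chambers $E^+$ and $s_iE^+$ give the same orientation to each hyperplane not parallel to $\fh_{\alpha_i,0}$. So, by \eqref{walks}, $X^{s_iw'}=T_i^{-1}X^{w'}$ whenever $w'A$ lies between $\fh_{\alpha_i,0}$ and $\fh_{\alpha_i,1}$. Together with \eqref{above} this proves the first claim.

Let $wA$ lie between $\fh_{\alpha_i,j}$ and $\fh_{\alpha_i,j+1}$ with $j\ge0$. Write $j=2r$ or $j=2r-1$, and $w=t_{r\alpha_i}w'$. In these two cases $T_iX^{s_iw'}$ equals $X^{w'}$ and $X^{w'}+\xi_{i,0}X^{s_iw'}$, respectively. By \eqref{bernstein},
$$T_iX^{-r\alpha_i}=X^{r\alpha_i}T_i-\sum_{k=1}^{2r}\xi_{i,k}X^{(k-r)\alpha_i},\qquad\hbox{and hence}\qquad
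T_iX^{s_iw}=X^w-\sum_{k=1}^{j}\xi_{i,k}X^{t_{k\alpha_i}s_iw}.$$
Take for $w$ the element that defines $[X_x]$, so that $j=\lceil x_i\rceil-1$. For $k\ge0$ the alcove $t_{k\alpha_i}s_iwA$ lies below every hyperplane through $s_ix+k\alpha_i$, except the one parallel to $\fh_{\alpha_i,0}$, if there is one. By \eqref{above} it contributes $\theta_{i,x_i}[X_{s_ix+k\alpha_i}]$. Dividing by $\theta_{i,x_i}$ finishes the proof.
\end{proof}

\subsection{KL bases and the identification with $\cF$}

For colourings $\chi,\theta$ and $p\in\bar A$ put
$$\cM_p^{\chi,\theta}=\{f\in V^\theta\ |\ \hbox{$T_zf=\chi(z)f$ for all $z\in W_p$}\}.$$
By \eqref{action}, this module has a basis indexed by those $x\in\bar E_p$ for which $\chi=\theta$ on every hyperplane through both $p$ and $x$. The basis element is
$$M_x=\chi(z_x)^{-1}\sum_z\chi(z)[T_{zx}],$$
where $z$ runs over the minimal coset representatives for the stabilizer of $x$ in $W_p$, and $z_x$ is the longest of them. The unique longest term of $M_x$ is $[T_{w_px}]$, with coefficient $1$. The module is bar stable, so $\overline{M_x}-M_x$ is a combination of the $M_y$ with $y\in Wx$ and $l(w_py)<l(w_px)$. The usual recursion (see \cite[\S5]{Lu03}) now gives a unique bar invariant element of $M_x+\sum_y\KK^+M_y$. These elements are the \emph{KL basis} of $\cM_p^{\chi,\theta}$. The one indexed by $x$ again has unique longest term $[T_{w_px}]$, with coefficient $1$.

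In particular $\cF^p=\cM_p^{\sgn,\triv}=\varepsilon_pV$ has the basis $M_x=\varepsilon_p[T_x]$, $x\in E_p$. This basis is orthonormal for $N_p^{-1}(\ ,\ )$. Denote the KL basis of $\cF^p$ by $\{C_x^p\}$.

\begin{proof}[Proof of Proposition \ref{basic}]
By Lemma \ref{left} the elements $\varepsilon_0[X_x]\in\cF^0$ satisfy \eqref{straight}. So there is a linear map $\cF\to\cF^0$ with $\ket x\mapsto\varepsilon_0[X_x]$.

If $y\notin E^+$ then, for some $i$, \eqref{straight} writes $\ket y$ as a combination of the $\ket{y'}$ with $y'\in Wy$ on the half-open segment $(y,s_iy]$. These points satisfy $y'>y$ and lie in the convex hull of $W_0y$, which meets $Wy$ in a finite set. Induction gives the second sentence of (a). For $x\in E^+$ the image of $\ket x$ is $\varepsilon_0[T_x]$, by \eqref{TX}. Hence the map is an isomorphism and (a) holds.

By \eqref{TX} the bar involution of $\cF^0$ is given by \eqref{bar}, so $C_x=C_x^0$. By (a), the span of the $\ket y$ with $y\in E^+\cap Wx$ and $y\le x$ is bar stable, so it contains $C_x$. This proves (b). Part (c) follows from Lemma \ref{centre}, because $\KK[X]^{W_0}$ is central in $H$.
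\end{proof}

\section{Proof of the product theorem}

Let $\FF$ be the fraction field of $\KK$. The least exponent of $v$ defines a valuation on $\FF$. Let $\OO$ be the valuation ring and $\fm$ its maximal ideal. Then $\OO/\fm=\QQ$ and $\fm\cap\KK=\KK^+$. We write $\equiv$ for congruence modulo $\fm$, and we extend scalars to $\FF$ when needed.

\subsection{Straightening at a special vertex}

In this subsection assume that the origin is \emph{special}:
\begin{equation}\label{special}
a_i\ne0\qquad\hbox{and}\qquad|a_i|\ge|b_i|\qquad\hbox{for all $i$.}
\end{equation}
Then $\eta_{i,0}^{-1}\in\fm$. Put $\be=e_0^\eta$. For any colouring $\theta$ and $y\in E$ define
$$n_i(y)=\begin{cases}y_i-1,&\hbox{if $y_i\in\ZZ$ and $\theta_{i,y_i}\in\fm$,}\\ \lfloor y_i\rfloor,&\hbox{otherwise.}\end{cases}$$
Then $n_i(y+\mu)=n_i(y)+\mu_i$ for $\mu\in\Lambda$. The basis $\{M_y\}$ of $\cM_0^{\eta,\theta}$ is indexed by
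$$Y=\{y\ |\ \hbox{$n_i(y)\ge0$ for all $i$}\}.$$
Let $\{B_y^\theta\}$ be the KL basis and let $\cL=\sum_{y\in Y}\OO M_y$. Since $M_y\equiv[T_{w_0y}]$,
\begin{equation}\label{orth}
(\cL,\cL)\subseteq\OO\qquad\hbox{and}\qquad(B^\theta_y,B^\theta_{y'})\equiv\delta_{yy'}.
\end{equation}
Call $y$ \emph{$\theta$-restricted} if $0\le n_i(y)<m_i$ for all $i$. For such $y$ put
$$K^\theta(y)=\{i\ |\ \hbox{$a_i=-b_i$ and $n_i(y)=0$}\}.$$

\begin{prop}\label{vertex}
Assume \eqref{special}. Then $\ZZ[X]^{W_0}$ preserves $\cL$. If $y$ is $\theta$-restricted, $K=K^\theta(y)$ and $\mu\in\Lambda^+$, then $B^\theta_{y+\mu}=s_\mu^KB^\theta_y$.
\end{prop}
\begin{proof}
For $y\in E$ put $[y]=\be[X_y]$. Let $y\in Y$ and let $z_0$ be the longest element of its stabilizer in $W_0$. By \eqref{TX}, $[X_y]=\eta(z_0)^{-1}[T_y]$. Summing over the stabilizer gives
\begin{equation}\label{dominant}
[y]=\sum_{z\in W_0,\ zy=y}\big(\eta(z)/\eta(z_0)\big)^2M_y\ \in\ (1+\fm)M_y.
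\end{equation}

Let $y\notin Y$ and choose $i$ with $n_i(y)<0$. If $y_i=0$ then $\theta_{i,0}\ne\eta_{i,0}$, and $[y]=0$ by Lemma \ref{left}. If $y_i<0$ then the same lemma, with $x=s_iy$, gives
\begin{equation}\label{etastraight}
[y]=\eta_{i,0}^{-1}\theta_{i,x_i}^{-1}[x]-\sum_{0<k<x_i}\eta_{i,0}^{-1}\xi_{i,k}[y+k\alpha_i].
\end{equation}
By \eqref{special}, $\eta_{i,k}/\eta_{i,0}\in\OO$. Let $\epsilon_k$ be its residue. Then $\epsilon_k=1$ for $k$ even. For $k$ odd, $\epsilon_k$ is $1$, $-1$ or $0$ according as $b_i=a_i$, $b_i=-a_i$ or $|b_i|<|a_i|$. Since $\xi_{i,k}=\eta_{i,k}-\eta_{i,k}^{-1}$, we have $\eta_{i,0}^{-1}\xi_{i,k}\equiv\epsilon_k$. The coefficient of $[x]$ lies in $\fm$ unless $\theta_{i,x_i}\in\fm$. In that case $\theta_{i,x_i}=-\eta_{i,x_i}^{-1}$, the coefficient is $\equiv-\epsilon_{x_i}$, and $x=y+x_i\alpha_i$.

So all coefficients in \eqref{etastraight} lie in $\OO$. The induction used for Proposition \ref{basic}(a) shows that $[y]\in\cL$ for every $y\in E$. With \eqref{dominant} this gives $\cL=\sum_{y\in E}\OO[y]$. As $f[y]=\sum f_\nu[y+\nu]$ for symmetric $f$, the first claim follows. We have also shown that
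\begin{equation}\label{string}
\sum_{k=0}^{-n_i(y)-1}\epsilon_k[y+k\alpha_i]\in\fm\cL\qquad\hbox{whenever $n_i(y)<0$.}
\end{equation}

Now fix a $\theta$-restricted $y$. Let $\phi\colon\QQ[X]\to\cL/\fm\cL$ be the linear map with $\phi(X^\nu)=[y+\nu]$. We claim that
\begin{equation}\label{dot}
\phi(X^{s_i(\nu+\rho_K)-\rho_K})=\delta_K(s_i)\,\phi(X^\nu)\qquad\hbox{for $\nu\in\Lambda$.}
\end{equation}
The exponent on the left is $\nu+N\alpha_i$, where $N=-\langle\nu+\rho_K,\alpha_i^\vee\rangle$. By symmetry we may assume $N\ge0$. There are four cases.
$$\begin{array}{l|c|c|c}
 & \langle\rho_K,\alpha_i^\vee\rangle & N & -n_i(y+\nu)-1\\ \hline
b_i=a_i & 1 & \hbox{any} & N\\
b_i=-a_i,\ n_i(y)=0 & 1 & \hbox{odd} & N\\
b_i=-a_i,\ n_i(y)=1 & 2 & \hbox{even} & N\\
|b_i|<|a_i| & 2 & \hbox{even} & \hbox{$N$ or $N+1$}
\end{array}$$
In the last case $\epsilon_{N+1}=0$. So in every case \eqref{string} reads
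$$\sum_{k=0}^N\epsilon_k\,\phi(X^{\nu+k\alpha_i})=0,\qquad\hbox{with}\quad\epsilon_N=-\delta_K(s_i)\quad\hbox{and}\quad\epsilon_{N-k}=\epsilon_N\epsilon_k.$$
For $N=0$ this says $\phi(X^\nu)=0$, which gives \eqref{dot}. For $N>0$, induction on $N$ shows that the terms $k$ and $N-k$ cancel for $0<k<N/2$, and that a middle term vanishes. (Terms with $\epsilon_k=0$ are absent.) The two end terms then give \eqref{dot}.

Put $\mathcal A=\sum_{w\in W_0}\delta_K(w)w$. By \eqref{dot}, $|W_0|\,\phi(f)=\phi\big(X^{-\rho_K}\mathcal A(fX^{\rho_K})\big)$ for all $f\in\QQ[X]$. By \eqref{weyl}, $\mathcal A(s_\mu^KX^{\rho_K})=\mathcal A(X^{\mu+\rho_K})$. Hence $\phi(s_\mu^K)=\phi(X^\mu)$. Therefore, modulo $\fm\cL$,
$$s_\mu^KB_y^\theta\equiv s_\mu^K[y]\equiv[y+\mu]\equiv M_{y+\mu}.$$
The left side has coefficients in $\KK$ and is bar invariant by Lemma \ref{centre}. So it equals $B_{y+\mu}^\theta$.
\end{proof}

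\subsection{From a special vertex to any facet}

Now assume only \eqref{nonzero}. Fix $p\in\bar A$ and a Weyl chamber $D=uE^+$, $u\in W_0$, such that $p+D\subseteq E_p$. Put $\beta_i=u\alpha_i$. Let $k_i$ be the least integer $k\ge\langle p,\beta_i^\vee\rangle$ such that
\begin{equation}\label{corner}
|L(\fh_{\beta_i,k})|\ge|L(\fh_{\beta_i,k+1})|,\qquad\hbox{and}\qquad L(\fh_{\beta_i,k})>0\ \hbox{ if $p\in\fh_{\beta_i,k}$.}
\end{equation}
Define
$$\begin{array}{lll}
I_i=(k_i,k_i+m_i], & I_i^\circ=(k_i,k_i+1), &\hbox{if $L(\fh_{\beta_i,k_i})>0$,}\\[2pt]
I_i=[k_i,k_i+m_i), & I_i^\circ=[k_i,k_i+1], &\hbox{if $L(\fh_{\beta_i,k_i})<0$.}
\end{array}$$

\begin{thm}\label{facet}
Let $x\in E$ satisfy $\langle x,\beta_i^\vee\rangle\in I_i$ for all $i$, and put $K=\{i\ |\ a_i=-b_i,\ \langle x,\beta_i^\vee\rangle\in I_i^\circ\}$. Then, for $\mu\in\Lambda^+$, the point $x+u\mu$ lies in $E_p$ and
$$C^p_{x+u\mu}=s_\mu^K\,C_x^p.$$
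\end{thm}

For $p=0$ and $u=1$ the $I_i$ are the intervals of Section 1, and $L(\fh_{\alpha_i,k_i})>0$ whenever $a_i=-b_i$. So Theorem \ref{facet} contains Theorem \ref{main}. For $p\in A$, $L>0$ and $x$ on no hyperplane, it is the identity of \cite{Xi} and \cite{Xie} that extracts a Weyl character from a KL element of the lowest two-sided cell.

\begin{proof}
Let $\sigma\in P$ be the point with $\langle\sigma,\beta_i^\vee\rangle=k_i$. It is $W$-conjugate to a point $o\in P\cap\bar A$. Take $o$ as the origin, and take as positive roots those which are positive on $A-o$. This may interchange $a_i$ and $b_i$. It does not change $A$, $H$, $V$, the $C_x^p$, the chamber $D$ or the set of points $x$ in the statement. By Lemma \ref{centre} it does not change the central elements $s_\mu^K$ either.

So we may assume that $\sigma\in\ZZ R$. Then $g=t_\sigma u$ lies in $W$ and maps $\fh_{\alpha_i,k}$ to $\fh_{\beta_i,k_i+k}$. By \eqref{corner} the origin is now special. The hypothesis on $x$ says that $y=g^{-1}x$ is $\triv$-restricted, and $K=K^{\triv}(y)$. By Proposition \ref{vertex}, it suffices to find a $\KK[X]^{W_0}$-linear map
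\begin{equation}\label{goal}
\Phi\colon\cM_0^{\eta,\triv}\to\cF^p\qquad\hbox{such that $gy\in E_p$ and $\Phi(B_y^{\triv})=C^p_{gy}$ for all $y\in Y$.}
\end{equation}
There are three steps:
\begin{enumerate}
\item[(a)] Construct $\Phi$ and check that it commutes with the bar involution.
\item[(b)] Show that the longest term of $\Phi(B_y^\triv)$ is $[T_{w_pgy}]$.
\item[(c)] Show that $\Phi(B_y^\triv)$ has norm $\equiv1$.
\end{enumerate}

\smallskip\noindent
\emph{Step (a).} Put $d=w_pgw_0$. The alcove $w_pA$ lies below each $\fh_{\beta_i,k_i}$. If $p\notin\fh_{\beta_i,k_i}$, this is because $p$ lies strictly below it. If $p\in\fh_{\beta_i,k_i}$, it is because $E_p\supseteq p+D$ lies above it. Thus $w_pA\subseteq\sigma-D=gw_0E^+$, that is,
\begin{equation}\label{dmin}
d^{-1}A\subseteq E^+.
\end{equation}
So $dw_0$ is longest in $dW_0$. Also $gA\subseteq\sigma+D\subseteq p+D\subseteq E_p$, so $dw_0=w_pg$ is longest in $W_pg$. Hence $dw_0$ is the longest element of $W_pdW_0$.

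Put $q=d^{-1}p=w_0g^{-1}p$ and $K_0=\{i\ |\ a_i=-b_i\}$. We claim that $q$ is $\sgn$-restricted, with $K^\sgn(q)=K_0$. The coordinate of $q$ at the simple root $-w_0\alpha_i$, which has the same parameters as $\alpha_i$, is $r_i=k_i-\langle p,\beta_i^\vee\rangle$. By the choice of $k_i$, we have $0\le r_i\le1$ if $|a_i|=|b_i|$, and $0\le r_i\le2$ otherwise. If $r_i=0$ then the hyperplane through $p$ parallel to $\fh_{\beta_i,0}$ has positive weight. If $r_i$ attains its upper bound then that hyperplane has negative weight. The corresponding hyperplane through $q$ has the same weight, and $\sgn(\fh)\in\fm$ exactly when $L(\fh)<0$. So the corresponding $n_j(q)$ is $0$ if $|a_i|=|b_i|$, and is $0$ or $1$ otherwise. This proves the claim.

Identify the summand $H'\otimes1_p$ of $V^\sgn$ with $H'\varepsilon_p$ by $h\otimes1_p\mapsto h\varepsilon_p$. This respects the bar involution and multiplies the form by $N_p$. Let $G\in H'\varepsilon_p$ correspond to $B_q^\sgn$. Then $\bar G=G$ and $G\in\be H'$. By Proposition \ref{vertex} and \eqref{orth},
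\begin{equation}\label{Gorth}
N_p^{-1}(G,s_\mu^{K_0}G)=(B_q^\sgn,B^\sgn_{q+\mu})\equiv\delta_{\mu,0},\qquad\hbox{for $\mu\in\Lambda^+\cap\ZZ R$.}
\end{equation}

The support of $G$ is a union of $(W_0,W_p)$ double cosets. It has a unique longest element, which lies in $W_0d^{-1}W_p$ and has coefficient $1$. This element must be $(dw_0)^{-1}$. Hence
$$G^\dagger=h\be,\qquad\hbox{with}\quad h\in T_d+\sum_{l(d')<l(d)}\KK\, T_{d'}.$$
Let $c\in\KK$ be given by $\be^2=c\,\be$. Then $\bar c=c\ne0$, and $\be f=cf$ for $f\in\cM_0^{\eta,\triv}$. Define
$$\Phi(f)=hf=c^{-1}G^\dagger f.$$
The first expression shows that $\Phi(f)$ has coefficients in $\KK$. The second shows that $\Phi(f)\in\cF^p$ and that $\Phi$ commutes with the bar involution. Clearly $\Phi$ commutes with the central subalgebra $\KK[X]^{W_0}$.

\smallskip\noindent
\emph{Step (b).} By \eqref{dmin}, the hyperplanes that separate $A$ from $d^{-1}A$ are of the form $\fh_{\alpha,k}$ with $\alpha>0$ and $k>0$. The antidominant point $w_0y$ lies strictly on the same side of each of them as $A$. So, when a reduced word for $d$ is applied to $[T_{w_0y}]$, only the first case of \eqref{action} occurs. Thus
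$$T_d[T_{w_0y}]=[T_{w_pgy}]\qquad\hbox{and}\qquad l(w_pgy)=l(d)+l(w_0y).$$
All other terms of $hB_y^\triv$ are shorter. So $[T_{w_pgy}]$ is the unique longest term of $\Phi(B_y^\triv)$, and it has coefficient $1$.

We have $gy\in\sigma+\bar D\subseteq\bar E_p$, and elements of $\cF^p$ are supported on points with trivial stabilizer in $W_p$. Hence $gy\in E_p$, and $C^p_{gy}$ occurs in $\Phi(B_y^\triv)$ with coefficient $1$.

\smallskip\noindent
\emph{Step (c).} Identify the summand $H'\otimes1_0$ of $V^\eta$ with $H'\be$. This multiplies the form by $(\be,\be)\equiv1$ and sends $B_0^\eta$ to $\be$. The point $0$ is $\eta$-restricted, with $K^\eta(0)=K_0$. By Proposition \ref{vertex}, the elements $s_\mu^{K_0}\be$ with $\mu\in\Lambda^+\cap\ZZ R$ form an $\FF$-basis of $\be H'\be$. By \eqref{orth} their Gram matrix is congruent to the identity.

Since $GG^\dagger\in\be H'\be$, we may write
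$$GG^\dagger=cN_p\,z\,\be,\qquad\hbox{with}\quad z=\sum_\mu z_\mu s_\mu^{K_0},\quad z_\mu\in\FF.$$
By \eqref{Hform}, $(GG^\dagger,s_\mu^{K_0}\be)=(G,s_\mu^{K_0}\be G)=c\,(G,s_\mu^{K_0}G)$. So \eqref{Gorth} says that $(z\be,s_\mu^{K_0}\be)\equiv\delta_{\mu,0}$. Only finitely many $z_\mu$ are nonzero, and therefore $z_\mu\equiv\delta_{\mu,0}$.

Let $f=B_y^\triv$. Each $s_\mu^{K_0}$ preserves $\cL$, so $zf\in f+\fm\cL$. Hence
$$N_p^{-1}(\Phi f,\Phi f)=N_p^{-1}c^{-2}(f,GG^\dagger f)=(f,zf)\equiv(f,f)\equiv1.$$

\smallskip
To finish, write $\Phi(f)=\sum_xc_xC_x^p$. By (a), the $c_x\in\KK$ are bar invariant. So the least exponent $\gamma$ that occurs in any of them satisfies $\gamma\le0$. Since $N_p^{-1}(C^p_x,C^p_{x'})\equiv\delta_{xx'}$, the coefficient of $v^{2\gamma}$ in $N_p^{-1}(\Phi f,\Phi f)$ is the sum of the squares of the coefficients of $v^\gamma$ in the $c_x$. By (c), $\gamma=0$. Thus the $c_x$ are integers with $\sum c_x^2=1$. By (b), $c_{gy}=1$. This proves \eqref{goal}.
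\end{proof}

\section{The range of the product theorem}

\subsection{Proof of the converse}

Let $x\in E^+$ and $f\in\ZZ[X]^{W_0}$. Then $f\cdot C_x$ is a combination of the $\ket{x'+\nu}$, where $x'\in E^+$, $x'\le x$ and $\nu$ is a weight of $f$. For $w\in W_0$ we have $w(x'+\nu)\le x+\nu^+$, with equality only if $w=1$, $x'=x$ and $\nu=\nu^+$. By Proposition \ref{basic}(a) it follows that
\begin{equation}\label{top}
\begin{array}{l}
\hbox{the maximal points in the support of $f\cdot C_x$ are the $x+\nu$ with $\nu$ a maximal}\\
\hbox{weight of $f$, and the coefficient of such a $\ket{x+\nu}$ is $f_\nu$.}
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{converse}]
(a) The $s_\nu^K$ are a basis of $\ZZ[X]^{W_0}$. So, by Theorem \ref{main}, $f^*\cdot C_{x+\mu}$ is an integer combination of the $C_y$ with $y\in\cS$. Since $x\notin\cS$,
$$(f\cdot C_x,C_{x+\mu})=(C_x,f^*\cdot C_{x+\mu})\equiv0.$$
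Suppose that $f\cdot C_x$ involves no negative power of $v$. Then the left side is congruent to the coefficient of $\ket{x+\mu}$ in $f\cdot C_x$, which is $1$ by \eqref{top}. This is a contradiction.

(b) By \eqref{top}, the map $f\mapsto f\cdot C_x$ is injective and $f_{(\mu)}$ has highest term $X^\mu$. Choosing $\mu$ with $x+\mu\in\cS$ and applying (a) shows that $x\in\cS$. Write $x=y+\nu$ with $y\in\Pi$ and $\nu\in\Lambda^+$, and put $f=s_\nu^{K(y)}$. By Theorem \ref{main},
$$(f^*\cdot C_x,C_y)=(C_x,f\cdot C_y)=(C_x,C_x)\equiv1.$$
The $f_{(\mu)}$ are a basis of $\ZZ[X]^{W_0}$, so $f^*\cdot C_x$ is an integer combination of the $C_{x+\mu}$ with $\mu\in\Lambda^+$. Hence $y\in x+\Lambda^+$, which forces $\nu=0$ and $x\in\Pi$. Injectivity then gives $f_{(\mu)}=s_\mu^{K(x)}$.
\end{proof}

\subsection{Vanishing parameters}

If $L$ vanishes on all hyperplanes of an irreducible component of $R$, that component contributes a tensor factor of $\cF$ in which $C_x=\ket x$. Assume that there is no such component. Let $R'$ be the set of roots $\alpha$ for which $L(\fh_{\alpha,0})$ or $L(\fh_{\alpha,1})$ is nonzero. This is a root system spanning $E$, and it satisfies \eqref{nonzero}. Let $\cF'$ be its Fock space, with KL basis $\{C'_x\}$. The following is the Fock space form of a standard reduction for Hecke algebras (compare \cite{Bo}).

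\begin{prop}\label{zero}
There is a linear map $\pi\colon\cF'\to\cF$ with $\pi\ket x=\ket x$, and $\pi(C'_x)=C_x$ for $x\in E^+$. In particular, if $\Pi'$, $\Lambda'^+$ and $s'^K_\mu$ are the data for $R'$, then
$$C_{x+\mu}=\pi\big(s'^{K(x)}_\mu\cdot C'_x\big)\qquad\hbox{whenever $x\in\Pi'$, $\mu\in\Lambda'^+$ and $x+\mu\in E^+$.}$$
\end{prop}
\begin{proof}
Let $U$ be generated by the $s_i$ with $a_i=b_i=0$. By \eqref{straight}, $\ket{zx}=\det(z)\ket x$ in $\cF$ for $z\in U$. The group $U$ permutes the positive roots of $R'$. Each point in the closed dominant chamber of $R'$ is $U$-conjugate to one with $x_i\ge0$ for all $s_i\in U$. So this closed chamber is $U\overline{E^+}$. Hence each simple root of $R'$ has the form $z\alpha_j$ with $z\in U$ and $\alpha_j\in R'$. The relation of $\cF'$ for $z\alpha_j$ at $zx$ maps to $\det(z)$ times the relation of $\cF$ for $\alpha_j$ at $x$. So $\pi$ is well defined.

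Let $w_0'$ be the longest element for $R'$. The chamber $w_0'w_0E^+$ is dominant for $R'$, so $w_0'w_0=z\in U$ and $w_0=z^{-1}w_0'$. By \eqref{bar}, $\pi$ commutes with the bar involution. It sends each standard basis element to $0$ or to $\pm$ a standard basis element. So $\pi(C'_x)$ has the properties that define $C_x$.
\end{proof}

\subsection{The Casselman-Shalika formula}

Assume \eqref{nonzero}. The point $\rho_\emptyset=\sum_im_i\omega_i$ lies in $\Pi$ for every row of the table, and $K(\rho_\emptyset)$ is empty. For $x\in\Lambda$ we have $v_{i,x_i}=v_{i,0}$, and the sum in \eqref{straight} cancels in pairs by induction on $x_i$. So $\ket{s_ix}=-\ket x$. Also $L(x)=L(0)$, and therefore $C_x=\ket x$ for $x\in\Lambda\cap E^+$. On this lattice Theorem \ref{main} becomes
$$s_\mu\,\varepsilon_0X^{\rho_\emptyset}\otimes1_0=\varepsilon_0X^{\mu+\rho_\emptyset}\otimes1_0,\qquad\hbox{for $\mu\in\Lambda^+$.}$$
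This is the Hecke algebra form of the Casselman-Shalika formula \cite{CS}. Thus the deduction of that formula from the product theorem, given in \cite{LR} for equal parameters, carries over to all parameters satisfying \eqref{nonzero}.

\end{document}
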